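\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title{Hilbert's twenty-first problem is solvable with double poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
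We prove that every finite-dimensional complex representation of the fundamental group of the $n$-punctured Riemann sphere is the monodromy of a linear differential system with regular singularities and at most double poles at the punctures. By Bolibrukh's counterexample, the order two is optimal. One can instead keep all the poles simple except one, of order at most $n+1$ whatever the size of the system. Linear growth in $n$ is then unavoidable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Aim and scope}
Throughout, $\Sigma=\{a_1,\dots,a_n\}$ is a set of $n\ge 3$ points of the complex projective line $\p^1$, and
\[\chi\colon \pi_1(\p^1\setminus\Sigma)\to \GL_p(\C)\]
is a representation of dimension $p\ge 2$. We consider linear systems $dy=\Omega\, y$, where $\Omega$ is a $p\times p$ matrix of rational $1$-forms without poles outside $\Sigma$. Hilbert's twenty-first problem asks for such a system with monodromy $\chi$ and only simple poles. For $n\le2$ or $p=1$ this is elementary.

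Plemelj \cite{Ple08} found a system with monodromy $\chi$ whose singularities are regular and whose poles are all simple, with one possible exception. Bolibrukh \cite{Bol90} showed that the exception cannot always be removed. This leaves the question of which pole orders are really needed. The general bounds available so far grow with both $n$ and $p$ (see \S~\ref{Sec:Comparison}).

Our aim is to answer this question for arbitrary $\chi$, without adding any singular point. It turns out that poles of order two always suffice. We also determine, up to a bounded error, the cost of concentrating the defect at a single point.

\subsection{Summary of the results}

\begin{definition}
The \emph{Poincar\'e rank} of a system $dy=\Omega\,y$ at $a_i$ is the least integer $r_i\ge 0$ such that $\Omega$ has a pole of order at most $r_i+1$ at $a_i$. The system is \emph{Fuchsian at $a_i$} if $r_i=0$. It \emph{realises $\chi$} if its singularities are regular (the solutions have moderate growth) and its monodromy is conjugate to $\chi$.
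\end{definition}

Our main result is the following.

\begin{theoremA}\label{ThmA}
Every representation $\chi$ is realised by a system whose poles all have order at most two.
\end{theoremA}

The additional pole orders can in fact be distributed at will.

\begin{theoremA}\label{ThmB}
Let $r_1,\dots,r_n\ge 0$ be integers with $r_1+\dots+r_n\ge n$. Every representation $\chi$ is realised by a system of Poincar\'e rank at most $r_i$ at $a_i$, for all $i$.

In particular, $\chi$ is realised by a system that is Fuchsian at $a_2,\dots,a_n$ and has Poincar\'e rank at most $n$ at $a_1$. If $n\ge 4$ and $p\ge 6$, this last bound can be lowered to $n-2$.
\end{theoremA}

For an individual representation, the best Poincar\'e ranks are governed by the following invariant.

\begin{definition}\label{Def:Width}
The \emph{width} of a vector bundle $E$ of rank $p$ on $\p^1$ is the least real number $w(E)\ge 0$ such that every subsheaf $F\subset E$, of any rank $j$, satisfies
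\[\deg F-\frac{j}{p}\deg E\ \le\ w(E)\,\frac{j(p-j)}{2}.\]
A \emph{logarithmic extension} of $\chi$ is a vector bundle on $\p^1$ with a connection that has logarithmic poles along $\Sigma$ and monodromy $\chi$. We denote by $w(\chi)$ the smallest width of a logarithmic extension of $\chi$.
\end{definition}

The minimum exists because the widths of the bundles of rank $p$ have bounded denominators.

\begin{theoremA}\label{ThmC}
Let $\chi$ be any representation.
\begin{enumerate}
\item The Poincar\'e ranks of every system realising $\chi$ satisfy $r_1+\dots+r_n\ge \lceil w(\chi)\rceil$.
\item There is a system realising $\chi$ that is Fuchsian at $a_2,\dots,a_n$ and has Poincar\'e rank at most $\lceil w(\chi)\rceil+2$ at $a_1$.
\end{enumerate}
\end{theoremA}

Finally, the bound of Theorem~\ref{ThmB} has the right order of magnitude.

\begin{theoremA}\label{ThmD}
For every $\Sigma$ and every even $p\ge n$, there is a representation $\chi$ of dimension $p$ such that every system realising $\chi$ satisfies
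\[r_1+\dots+r_n\ \ge\ \frac{n-2}{2}.\]
\end{theoremA}

Thus at least $(n-2)/2$ of the poles in Theorem~\ref{ThmA} may have to be double. We do not determine the exact threshold for $r_1+\dots+r_n$; see Remark~\ref{Rem:Gap}.

\subsection{Comparison with earlier work}\label{Sec:Comparison}
Simple poles are known to suffice in three main cases: when one local monodromy is diagonalisable (Theorem~\ref{Thm:Plemelj} below), when $p=2$ (Dekkers \cite{Dek79}), and when $\chi$ is irreducible (Bolibrukh \cite{Bol92} and Kostov \cite{Kos92}). They do not suffice for $p=3$ and $n=4$ \cite{Bol90}, so Theorem~\ref{ThmA} is optimal. The book \cite{AB94} gives an account of these results and a detailed study of the case $p=3$.

For an arbitrary representation, the best bound known to us for the Poincar\'e rank at Plemelj's exceptional point is $(n-1)(p-1)$. It is due to Vyugin and Gontsov \cite{VG06}; see also the survey \cite{GP08}. Theorem~\ref{ThmB} removes the dependence on $p$, and Theorem~\ref{ThmA} removes the dependence on both parameters.

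Several of our tools are classical. The translation into vector bundles goes back to R\"ohrl \cite{Roh57} and Deligne \cite{Del70}. Lemma~\ref{Lem:Irreducible} is due to Bolibrukh. So is the idea, used for Theorem~\ref{ThmD}, of taking reducible representations whose local monodromies are single Jordan blocks. The saturation in Lemma~\ref{Lem:Saturation} is that of G\'erard and Levelt \cite{GL73}; see also \cite{Cor04}. Lattices generated by a cyclic vector appear in \cite{Del70} and in the work of Frenkel and Zhu on opers \cite{FZ10}. The new ingredient is a transversality property of these lattices (Lemma~\ref{Lem:Transversality}).

\subsection{Overview of the proof}
To realise $\chi$, one has to modify a logarithmic extension $E$ at the points of $\Sigma$ until the bundle becomes trivial. A general modification of suitable type achieves this, but it creates poles of high order.

We use only very special modifications. Let $u$ be a local coordinate at $a_i$, let $\theta=\nabla_{u\,d/du}$, and suppose that the residue of $E$ at $a_i$ has a cyclic vector. For a general local section $v$, we pass to the subsheaf generated by
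\[v,\quad u^{r}\theta v,\quad u^{2r}\theta^2v,\quad\dots,\quad u^{(p-1)r}\theta^{p-1}v.\]
Its Poincar\'e rank is at most $r$. In \S~\ref{Sec:Cyclic} we show that a given section belongs to this subsheaf only when $v$ lies in a subset of the expected codimension. A dimension count then trivialises $E$, provided that $w(E)\le r_1+\dots+r_n$ and that a congruence on the degree holds (Proposition~\ref{Prop:Trivialise}).

Making the residues cyclic can increase the width. In \S~\ref{Sec:Small} we show that this contribution and the contribution of the irreducible constituents of $\chi$ do not add up: the width is bounded by the larger of the two (Proposition~\ref{Prop:WidthBound}). This gives a logarithmic extension with cyclic residues and width at most $n$. The lower bounds and the proofs of the four theorems are in \S~\ref{Sec:Main}.

\section{Preliminaries}

\subsection{Lattices and bundles}\label{Sec:Lattices}
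We recall some standard facts from \cite[Chapter~II]{Del70}. Up to isomorphism, there is a unique meromorphic connection $\nabla$ on $\p^1$ with regular singularities along $\Sigma$ and monodromy $\chi$. It has a logarithmic extension $E^0$ whose residues have eigenvalues with real part in $[0,1)$.

Fix a point $a_i$ and a local coordinate $u$ at $a_i$. Write $O=\C[[u]]$, $K=\C((u))$ and $\theta=\nabla_{u\,d/du}$. The completion $\Lambda_i^0$ of $E^0$ at $a_i$ can be identified with $O^p$ in such a way that
\[\theta=u\frac{d}{du}+A_i .\]
Here $A_i$ is a constant matrix whose eigenvalues have real part in $[0,1)$, and $\exp(-2\pi\sqrt{-1}A_i)$ is conjugate to the local monodromy.

A \emph{lattice} at $a_i$ is a free $O$-submodule $L\subset K^p$ of rank $p$. The choice of a lattice at each point of $\Sigma$ determines a vector bundle on $\p^1$ that agrees with $E^0$ outside $\Sigma$. We say that $L$ has \emph{Poincar\'e rank at most $r$} if $u^r\theta L\subset L$. This condition is unchanged if $L$ is multiplied by a power of $u$. Writing $\nabla$ in a global frame gives the following dictionary.

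\begin{lemma}\label{Lem:Dictionary}
The representation $\chi$ is realised by a system of Poincar\'e ranks at most $r_1,\dots,r_n$ if and only if there are lattices of Poincar\'e ranks at most $r_1,\dots,r_n$ whose associated bundle is trivial.\qed
\end{lemma}

We also use the following form of Plemelj's theorem.

\begin{theorem}[\cite{Ple08,TK83}; see also \cite{AB94}]\label{Thm:Plemelj}
If one of the local monodromies of $\chi$ is diagonalisable, then $\chi$ is realised by a system that is Fuchsian at every point of $\Sigma$.
\end{theorem}

\subsection{Logarithmic lattices}
A lattice $\Lambda$ is \emph{logarithmic} if $\theta\Lambda\subset\Lambda$. Its \emph{residue} is the endomorphism of $\Lambda/u\Lambda$ induced by $\theta$, and its \emph{exponents} are the $p$ eigenvalues of the residue. The residue is \emph{cyclic} if it has a cyclic vector, or equivalently if all its eigenspaces are lines. By the residue theorem, the degree of a bundle with a logarithmic connection is minus the sum of all its exponents.

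\begin{lemma}\label{Lem:LogLattices}
The logarithmic lattices at $a_i$ are exactly the lattices
\[\Lambda=O\,u^{\lambda_1}f_1\oplus\dots\oplus O\,u^{\lambda_p}f_p,\]
where $\lambda_1\le\dots\le\lambda_p$ are integers and $f_1,\dots,f_p$ is a basis of $\C^p$ in which $A_i$ is upper triangular. The exponents of $\Lambda$ are the numbers $\alpha_j+\lambda_j$, where $\alpha_1,\dots,\alpha_p$ are the diagonal entries of $A_i$ in this basis.
\end{lemma}

\begin{proof}
A direct computation shows that these lattices are logarithmic and have the stated exponents. Conversely, let $\Lambda$ be logarithmic and choose $N$ with $u^N\Lambda_i^0\subset\Lambda\subset u^{-N}\Lambda_i^0$. The operator $\theta$ acts on $u^s\C^p$ as $A_i+s$, and these matrices have pairwise disjoint spectra for $s\in\Z$. Hence $\Lambda=\prod_s u^sF_s$ for some $A_i$-stable subspaces $F_s\subset\C^p$. We have $F_s\subset F_{s+1}$ because $u\Lambda\subset\Lambda$. It remains to refine this filtration to a complete $A_i$-stable flag.
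\end{proof}

\subsection{The width}
For $x\in\R^m$ with mean $\bar x$, let $w(x)\ge0$ be the least number such that
\[\sum_{l\in J}(x_l-\bar x)\le w(x)\,\frac{j(m-j)}{2}\]
for every $J\subset\{1,\dots,m\}$, where $j=|J|$. The width of the bundle $\OO(d_1)\oplus\dots\oplus\OO(d_p)$ is then $w(d_1,\dots,d_p)$.

The function $w$ is a seminorm: to see that $w(-x)=w(x)$, replace $J$ by its complement. It is invariant under permutations and under the addition of constant vectors. We put $\rho_m=\big(\frac{m-1}{2},\frac{m-3}{2},\dots,\frac{1-m}{2}\big)$. The first $j$ entries of $\rho_m$ have sum $j(m-j)/2$.

\begin{lemma}\label{Lem:WidthBasic}
Let $x\in\R^m$ with $x_1\ge\dots\ge x_m$.
\begin{enumerate}
\item If $x_j-x_{j+1}\le\kappa$ for all $j$, where $\kappa\ge 0$, then $w(x)\le\kappa$.
\item We have $w(x)\le \frac{2}{m}(x_1-x_m)$.
\item We have $x_1-x_m\le (m-1)\,w(x)$.
\end{enumerate}
\end{lemma}

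\begin{proof}
We may assume $\bar x=0$. In (1), the vector $\kappa\rho_m-x$ is non-increasing with sum zero, so its partial sums are non-negative. Part (2) follows from the identity
\[\sum_{l\in J}x_l=\frac1m\sum_{l\in J,\ l'\notin J}(x_l-x_{l'}).\]
For (3), both $x_1$ and $-x_m$ are at most $w(x)(m-1)/2$.
\end{proof}

\begin{lemma}\label{Lem:Blocks}
Let $\{1,\dots,p\}$ be partitioned into blocks $B_s$, and let $\kappa\ge0$. Let $x,y\in\R^p$ have the same mean on each block. If $w(x)\le\kappa$ and $w(y|_{B_s})\le\kappa$ for all $s$, then $w(y)\le\kappa$.
\end{lemma}

\begin{proof}
We may assume $\bar x=\bar y=0$. Fix $J\subset\{1,\dots,p\}$. Write $j=|J|$, $m_s=|B_s|$, $j_s=|J\cap B_s|$, and let $\bar x_s$ be the mean of $x$ on $B_s$. The hypothesis on $y$ gives
\[\sum_{l\in J}y_l\ \le\ S(x):=\sum_s\Big(j_s\bar x_s+\kappa\,\frac{j_s(m_s-j_s)}{2}\Big).\]
It thus suffices to prove $S(x)\le\kappa\, j(p-j)/2$.

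By Rado's theorem \cite{Rad52}, the conditions $\bar x=0$ and $w(x)\le\kappa$ mean that $x$ is a convex combination of permutations of $\kappa\rho_p$. As $S$ is an affine function, we may assume that $x$ is such a permutation. Any two entries of $x$ then differ by at least $\kappa$. So if we sort $x|_{B_s}$ decreasingly and subtract $\kappa\rho_{m_s}$, we get a non-increasing sequence with mean $\bar x_s$. The $j_s$ largest entries of $x|_{B_s}$ therefore have sum at least $j_s\bar x_s+\kappa j_s(m_s-j_s)/2$. Hence $S(x)$ is at most a sum of $j$ entries of $x$, which is at most $\kappa\, j(p-j)/2$.
\end{proof}

If $L\subset\Lambda$ are two lattices, there is a basis $e_1,\dots,e_p$ of $\Lambda$ such that $u^{\mu_1}e_1,\dots,u^{\mu_p}e_p$ is a basis of $L$. The vector $\mu\in\Z^p$ is unique up to permutation. We call it the \emph{position} of $L$ in $\Lambda$.

\begin{lemma}\label{Lem:Modification}
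Let $E'\subset E$ be two bundles given by lattices, and let $\mu^{(i)}$ be the position of $E'$ in $E$ at $a_i$. Then $|w(E)-w(E')|\le\sum_i w(\mu^{(i)})$.
\end{lemma}

\begin{proof}
The map $F\mapsto F'=F\cap E'$ is a bijection between the subbundles of $E$ and those of $E'$. Let $F$ have rank $j$, and let $\ell_i$ be the length of $F/F'$ at $a_i$. Comparing the saturated lines $\bigwedge^jF\subset\bigwedge^jE$ and $\bigwedge^jF'\subset\bigwedge^jE'$, we see that $\ell_i$ lies between the sum of the $j$ smallest and the sum of the $j$ largest entries of $\mu^{(i)}$. Thus
\[\big|\ell_i-j\,\overline{\mu^{(i)}}\big|\le w(\mu^{(i)})\,\frac{j(p-j)}{2}.\]
The result follows, since $\deg F-\deg F'=\sum_i\ell_i$ and $\deg E-\deg E'=p\sum_i\overline{\mu^{(i)}}$.
\end{proof}

\section{Logarithmic extensions of small width}\label{Sec:Small}

In this section, all lattices are logarithmic. For such a lattice $\Lambda$, we denote by $x(\Lambda)\in\R^p$ the vector of the real parts of its exponents, in any order.

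\subsection{A bound in terms of the exponents}

\begin{lemma}\label{Lem:Irreducible}
A logarithmic extension of an irreducible representation has width at most $n-2$.
\end{lemma}

\begin{proof}
Write the bundle as $E=\bigoplus_l\OO(d_l)$ with $d_1\ge d_2\ge\cdots$. Suppose that $d_j-d_{j+1}>n-2$ for some $j$, and put $F=\bigoplus_{l\le j}\OO(d_l)$. The connection induces an $\OO$-linear map
\[F\to (E/F)\otimes\Omega^1_{\p^1}(\Sigma)\simeq (E/F)(n-2),\]
which vanishes for degree reasons. So $F$ is preserved by the connection, contradicting irreducibility. We conclude by Lemma~\ref{Lem:WidthBasic}(1).
\end{proof}

\begin{proposition}\label{Prop:WidthBound}
Let $E$ be the logarithmic extension of $\chi$ given by lattices $\Lambda_1,\dots,\Lambda_n$. Then
\[w(E)\le\max\Big(n-2,\ \sum_{i=1}^n w\big(x(\Lambda_i)\big)\Big).\]
\end{proposition}

\begin{proof}
A composition series of $\chi$ gives a filtration of $E$ by subbundles preserved by $\nabla$. Its graded pieces $G_s$ are logarithmic extensions of irreducible representations. Every subsheaf of $E$ induces a subsheaf of $\bigoplus_sG_s$ with the same rank and degree, so $w(E)\le w(\bigoplus_sG_s)$.

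Write $G_s=\bigoplus_{l\in B_s}\OO(y_l)$, where the $B_s$ form a partition of $\{1,\dots,p\}$. For each $i$, order $x(\Lambda_i)$ so that the entries indexed by $B_s$ come from the exponents of $G_s$ at $a_i$. Put $x=-\sum_i x(\Lambda_i)$. The residue theorem for $G_s$ says that $x$ and $y$ have the same mean on $B_s$. Moreover $w(x)\le\sum_i w(x(\Lambda_i))$, and $w(y|_{B_s})\le n-2$ by Lemma~\ref{Lem:Irreducible}. Lemma~\ref{Lem:Blocks} now bounds $w(y)=w(\bigoplus_sG_s)$ as required.
\end{proof}

\subsection{Lattices with cyclic residue}

\begin{lemma}\label{Lem:CyclicResidue}
Let $a_i\in\Sigma$.
\begin{enumerate}
\item There is a logarithmic lattice $\Lambda$ at $a_i$ with cyclic residue and with $w(x(\Lambda))\le1$.
\item If $A_i$ is not diagonalisable, we can moreover require the sum of the exponents of $\Lambda$ to lie in any prescribed class of $(\tr A_i+\Z)/p\Z$.
\end{enumerate}
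\end{lemma}

\begin{proof}
We construct $\Lambda$ as a direct sum over the generalised eigenspaces of $A_i$. Let $\alpha$ be an eigenvalue, of multiplicity $m$. Choose a Jordan basis $f_1,\dots,f_m$ of its generalised eigenspace, numbered so that each $(A_i-\alpha)f_l$ is zero or equal to some $f_{l'}$ with $l'<l$. Take the lattice with basis $u^{\lambda_l}f_l$, where
\begin{equation}\label{Eq:String}
\lambda=(c,\ c+1,\ \dots,\ c+m-1),\qquad c\in\Z.
\end{equation}
It is logarithmic, and its exponents $\alpha+\lambda_l$ are distinct. We choose $c$ so that the mean of their real parts lies in $[0,1)$.

Distinct eigenvalues of $A_i$ are not congruent modulo $\Z$, so the direct sum $\Lambda$ has cyclic residue. The vector $x(\Lambda)$ is divided into blocks, one for each eigenvalue. Each block has width at most $1$, and the means of the blocks lie in $[0,p/2]$. By Lemma~\ref{Lem:WidthBasic}(2), the vector obtained by replacing each entry with the mean of its block has width at most $1$. Lemma~\ref{Lem:Blocks} gives $w(x(\Lambda))\le 1$, which proves (1).

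For (2), let $\alpha$ be an eigenvalue having a Jordan chain of length $b\ge2$, so that $m\ge2$. We change only the summand attached to $\alpha$. Let $1\le j\le m-1$. We can number the Jordan basis as above so that this chain occupies $b$ consecutive places, including the places $j$ and $j+1$. Then $(A_i-\alpha)f_{j+1}=f_j$. Subtract $1$ from the last $m-j$ entries of \eqref{Eq:String}. The new sequence $\lambda$ is non-decreasing with steps at most $1$, and its only repetition is $\lambda_j=\lambda_{j+1}$. The lattice is still logarithmic. Its residue is still cyclic, because the repeated exponent belongs to a Jordan block of size two.

As $c$ and $j$ vary, these sequences together with \eqref{Eq:String} give every integer value to the sum $\sigma=\sum_l\lambda_l$. The mean of the real parts of the exponents is $\operatorname{Re}\alpha+\sigma/m$. It lies in $[0,p/m)\subset[0,p/2]$ for $p$ consecutive values of $\sigma$. For each of these values, the argument of (1) gives $w(x(\Lambda))\le1$. One of them gives the prescribed class.
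\end{proof}

\section{Modifications along cyclic vectors}\label{Sec:Cyclic}

The results of this section use no hypothesis on $\chi$. We first work at one point and then globally.

\subsection{The local construction}\label{Sec:Local}
Let $\Lambda$ be a logarithmic lattice with cyclic residue $B$, let $r\ge1$, and put $N=r(p-1)$. Suppose that the class $\bar v\in\Lambda/u\Lambda$ of $v\in\Lambda$ is a cyclic vector for $B$. Then $v,\theta v,\dots,\theta^{p-1}v$ is a basis of $\Lambda$, and we define
\[L_v=\bigoplus_{j=0}^{p-1}O\,u^{rj}\theta^jv .\]
This lattice satisfies $u^N\Lambda\subset L_v\subset\Lambda$ and has colength $rp(p-1)/2$ in $\Lambda$. It depends only on $v$ modulo $u^N\Lambda$. The lattices $L_v$ are thus parametrised by the dense open subset
\[\U=\{v\in\Lambda/u^N\Lambda\mid \bar v\text{ is cyclic for }B\}\]
of a finite-dimensional complex vector space.

\begin{lemma}\label{Lem:Rank}
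For each $v\in\U$, the lattice $L_v$ has Poincar\'e rank at most $r$.
\end{lemma}

\begin{proof}
By the Leibniz rule it suffices to consider the generators. We have
\[u^r\theta\big(u^{rj}\theta^jv\big)=rj\,u^{r}\cdot u^{rj}\theta^jv+u^{r(j+1)}\theta^{j+1}v .\]
For $j<p-1$ this lies in $L_v$. For $j=p-1$, the last term lies in $u^{rp}\Lambda\subset L_v$.
\end{proof}

For a real number $z$, write $z_+=\max(z,0)$. For $e\in\Lambda$, let $t(e)$ be the largest integer $t\le N$ such that $e\in u^t\Lambda$. We put
\[c_r(t)=\sum_{j=0}^{p-1}(rj-t)_+ .\]
This is the codimension of $L_v\cap u^t\Lambda$ in $u^t\Lambda$. The point of the next lemma is that it holds for every $e$, however special.

\begin{lemma}[Transversality]\label{Lem:Transversality}
For every $e\in\Lambda$, the set $\{v\in\U\mid e\in L_v\}$ has codimension at least $c_r(t(e))$ in $\U$.
\end{lemma}

\begin{proof}
Write $t=t(e)$. Since $c_r(N)=0$, we may assume $t<N$, so that $e\in u^t\Lambda\setminus u^{t+1}\Lambda$. Consider the vector spaces
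\[M=u^t\Lambda/u^N\Lambda,\qquad \mathcal{G}=\bigoplus_{j=0}^{p-1}u^{\max(t,rj)}O/u^NO .\]
They satisfy $\dim M-\dim\mathcal{G}=c_r(t)$. Define a morphism
\[\Phi\colon \mathcal{G}\times\U\to M,\qquad (g,v)\mapsto\sum_{j=0}^{p-1}g_j\,\theta^jv .\]
As the $\theta^jv$ form a basis of $\Lambda$, the set in the statement is the projection of $\Phi^{-1}(e)$ to $\U$. It therefore suffices to show that $\Phi$ is a submersion at every point $(g,v)$ of $\Phi^{-1}(e)$. Indeed, this fibre is then empty or of dimension $\dim\U-c_r(t)$.

The differential of $\Phi$ at $(g,v)$ is
\[(g',v')\mapsto\sum_j g'_j\,\theta^jv+\sum_j g_j\,\theta^jv' .\]
Let $q=\lfloor t/r\rfloor$, and let $P(X)=\sum_j\beta_jX^j$, where $\beta_j$ is the coefficient of $u^t$ in $g_j$. For $j>q$ we have $rj>t$ and so $\beta_j=0$. Thus $\deg P\le q$. Moreover $P\ne0$, because $e\notin u^{t+1}\Lambda$.

Fix an integer $s$ with $0\le s<N-t$. Take any $h\in\Lambda$ and any polynomial $Q(X)=\sum_{j\le q}\gamma_jX^j$. Put $v'=u^sh$, put $g'_j=\gamma_ju^{t+s}$ for $j\le q$, and put $g'_j=0$ for $j>q$. Since $\theta(u^sh)=u^s(\theta+s)h$, the image of $(g',v')$ lies in $u^{t+s}\Lambda$. Modulo $u^{t+s+1}\Lambda$, it equals
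\[u^{t+s}\big(P(B+s)\,\bar h+Q(B)\,\bar v\big).\]
Now every element of $\Lambda/u\Lambda$ has the form $Z(B)\bar v$ for a polynomial $Z$. Euclidean division gives $Z(X)=P(X+s)H(X)+Q(X)$ with $\deg Q\le q$, and we may take $\bar h=H(B)\bar v$. So every class in $u^{t+s}\Lambda/u^{t+s+1}\Lambda$ is attained. This holds for all $s$, hence the differential is surjective.
\end{proof}

\subsection{Trivialisation of a logarithmic extension}

\begin{proposition}\label{Prop:Trivialise}
Let $r_1,\dots,r_n\ge0$ be integers with sum $R\ge 1$, and let $I=\{i\mid r_i>0\}$. Let $E$ be a logarithmic extension of $\chi$ such that:
\begin{enumerate}
\item the residue of $E$ at $a_i$ is cyclic for each $i\in I$;
\item $w(E)\le R$;
\item $\deg E\equiv R\,p(p-1)/2 \pmod p$.
\end{enumerate}
Then $\chi$ is realised by a system of Poincar\'e ranks at most $r_1,\dots,r_n$.
\end{proposition}

\begin{proof}
Twisting $E$ by a multiple of $a_1$ preserves the three hypotheses. We may thus assume $\deg E=Rp(p-1)/2-p$. Write $E=\bigoplus_l\OO(d_l)$. The numbers $d_l+1$ have mean $R(p-1)/2$. By (2), the sum of any $j$ of them is at most
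\[\frac{jR(p-1)}{2}+\frac{Rj(p-j)}{2}=R(p-1)+R(p-2)+\dots+R(p-j).\]
Given an integer $T$, we apply this to those $d_l+1$ that exceed $T$ and obtain
\[h^0\big(E(-T)\big)=\sum_l(d_l+1-T)_+\le\sum_{j=0}^{p-1}(Rj-T)_+ .\]
The function $z\mapsto z_+$ is subadditive. Hence, for all integers $(t_i)_{i\in I}$,
\begin{equation}\label{Eq:h0}
h^0\Big(E\big(-\textstyle\sum_{i\in I}t_ia_i\big)\Big)\le\displaystyle\sum_{i\in I}c_{r_i}(t_i).
\end{equation}

For $i\in I$, let $\U_i$ be the parameter space of \S~\ref{Sec:Local} for the lattice of $E$ at $a_i$ and for $r=r_i$. Put $\U=\prod_{i\in I}\U_i$. A point $v=(v_i)\in\U$ defines a subsheaf $E_v\subset E$, by taking the lattice $L_{v_i}$ at $a_i$ for each $i\in I$. It has degree $-p$, and its lattices have Poincar\'e ranks at most $r_1,\dots,r_n$ by Lemma~\ref{Lem:Rank}.

We claim that $H^0(E_v)=0$ for a general $v\in\U$. Divide the projective space of lines in $H^0(E)$ into finitely many locally closed subsets $S_t$, according to the tuple $t=(t_i)_{i\in I}$ of the values taken by $t(e)$ at the points $a_i$. If $S_t$ is not empty, then \eqref{Eq:h0} gives
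\[\dim S_t\le\sum_{i\in I}c_{r_i}(t_i)-1 .\]
Consider the incidence set
\[Z_t=\{([e],v)\in S_t\times\U\mid e\in H^0(E_v)\}.\]
By Lemma~\ref{Lem:Transversality}, applied at each $a_i$ with $i\in I$, every fibre of $Z_t\to S_t$ has codimension at least $\sum_{i\in I} c_{r_i}(t_i)$ in $\U$. So $\dim Z_t<\dim\U$. The projections of the finitely many sets $Z_t$ are therefore not dense in $\U$, which proves the claim.

A bundle of rank $p$ and degree $-p$ on $\p^1$ without sections is $\OO(-1)^{\oplus p}$. Hence $E_v(a_1)$ is trivial for general $v$, and Lemma~\ref{Lem:Dictionary} applies.
\end{proof}

\section{The bounds on the Poincar\'e ranks}\label{Sec:Main}

We first prove a converse to Proposition~\ref{Prop:Trivialise} and construct representations of large width. The theorems of the introduction are deduced in \S~\ref{Sec:Last}.

\subsection{From systems to logarithmic extensions}

\begin{lemma}\label{Lem:Saturation}
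Let $L$ be a lattice of Poincar\'e rank at most $r$. There is a logarithmic lattice $\Lambda\supset L$ such that the position $\mu$ of $L$ in $\Lambda$ satisfies $w(\mu)\le r$.
\end{lemma}

\begin{proof}
The lattice $u^{-N}\Lambda_i^0$ is logarithmic and contains $L$ for large $N$. The intersection $\Lambda$ of all logarithmic lattices containing $L$ is thus the smallest such lattice. Choose a basis $e_1,\dots,e_p$ of $\Lambda$ such that the $u^{\mu_l}e_l$ form a basis of $L$, with $0\le\mu_1\le\dots\le\mu_p$. By Lemma~\ref{Lem:WidthBasic}(1), it suffices to show that $\mu_{j+1}-\mu_j\le r$ for all $j$.

Suppose that $\mu_{j+1}-\mu_j>r$, and write $\theta e_l=\sum_{l'}b_{l'l}e_{l'}$. For $l\le j<l'$, the condition $u^r\theta(u^{\mu_l}e_l)\in L$ shows that $b_{l'l}$ is divisible by $u^{\mu_{l'}-\mu_l-r}$, and hence by $u$. The residue of $\Lambda$ therefore preserves the span of $\bar e_1,\dots,\bar e_j$. The preimage of this span is a logarithmic lattice strictly contained in $\Lambda$. It contains $L$, because $\mu_{j+1}\ge1$. This contradicts the minimality of $\Lambda$.
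\end{proof}

\subsection{Representations of large width}

\begin{proposition}\label{Prop:Example}
For every $\ell\ge1$, there is a representation $\chi$ of dimension $p=2\ell+2$ with
\[w(\chi)\ge\frac{\ell\,(n-2)}{2\ell+1}.\]
\end{proposition}

\begin{proof}
Uniformise $\p^1\setminus\Sigma$ as the quotient of the upper half-plane, with coordinate $\tau$, by a Fuchsian group $\Gamma\subset\PSL_2(\R)$. The group $\Gamma$ is generated by parabolic elements $\gamma_1,\dots,\gamma_n$, subject to the single relation $\gamma_1\cdots\gamma_n=1$. Let $W=\Sym^{2\ell}(\C^2)$. As $\Gamma$ is Zariski dense in $\PSL_2$, this is a non-trivial irreducible representation of $\Gamma$. Each $\gamma_i$ acts on it by a single unipotent Jordan block.

We first construct an extension
\[0\to W\to\chi\to\C\to0\]
of the trivial representation on which each $\gamma_i$ again acts by a single Jordan block. An extension is given by a cocycle, that is, by vectors $c_i\in W$ with $\sum_i\gamma_1\cdots\gamma_{i-1}c_i=0$. The condition on the Jordan blocks reads $c_i\notin(\gamma_i-1)W$. Now $\gamma_1\cdots\gamma_{i-1}$ acts trivially on $W$ modulo $\sum_{l<i}(\gamma_l-1)W$. By induction on the number of summands, this gives
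\[\sum_i\gamma_1\cdots\gamma_{i-1}(\gamma_i-1)W=\sum_i(\gamma_i-1)W,\]
and the right-hand side equals $W$ because $W$ has no trivial quotient. We may thus start from arbitrary vectors $c_i\notin(\gamma_i-1)W$ and correct them by elements of $(\gamma_i-1)W$ so that the relation holds.

Next, let $e_1,e_2$ be the standard basis of $\C^2$. The assignment
\[(d\tau)^{\otimes\ell}\mapsto(\tau e_1+e_2)^{2\ell}\]
is $\PSL_2(\R)$-equivariant. It defines a non-zero map from $(\Omega^1)^{\otimes\ell}$ to the flat bundle of $W$ on $\p^1\setminus\Sigma$. Normalise a cusp so that $u=\exp(2\pi\sqrt{-1}\,\tau)$ is a local coordinate. Then $d\tau$ is a constant multiple of $du/u$. Moreover $(\tau e_1+e_2)^{2\ell}=\exp(\tau \nu)\,e_2^{2\ell}$, where $\nu$ is the nilpotent logarithm of the action of $\tau\mapsto\tau+1$ on $W$. This is a section of the logarithmic lattice with nilpotent residue. We thus obtain an inclusion
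\begin{equation}\label{Eq:Hodge}
\OO\big(\ell(n-2)\big)\simeq\Omega^1_{\p^1}(\Sigma)^{\otimes\ell}\hookrightarrow E^0 .
\end{equation}

Now let $E=\bigoplus_l\OO(d_l)$, with $d_1\ge\dots\ge d_p$, be any logarithmic extension of $\chi$. Write its lattice $\Lambda_i$ at $a_i$ as in Lemma~\ref{Lem:LogLattices}, and let $t_i=\lambda_p$ be the largest of the integers $\lambda_j$. The matrix $A_i$ preserves a unique hyperplane, so $f_1,\dots,f_{p-1}$ span the subspace corresponding to $W$. The image of $\Lambda_i$ in the trivial quotient is therefore $u^{t_i}O$. On the other hand, $\Lambda_i\supset u^{t_i}\Lambda_i^0$.

Put $T=\sum_it_i$. The first observation shows that $E$ surjects onto $\OO(-T)$. The second, together with \eqref{Eq:Hodge}, shows that $E$ contains $\OO(\ell(n-2)-T)$. Hence $d_1-d_p\ge\ell(n-2)$, and Lemma~\ref{Lem:WidthBasic}(3) gives the result.
\end{proof}

\subsection{Proofs of the main theorems}\label{Sec:Last}

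\begin{proof}[Proof of Theorems~\ref{ThmA} and~\ref{ThmB}]
Let $r_1,\dots,r_n\ge0$ be integers with sum $R$, and let $I=\{i\mid r_i>0\}$. We prove that $\chi$ is realised with Poincar\'e ranks at most $r_1,\dots,r_n$ whenever
\begin{equation}\label{Eq:Condition}
R\ \ge\ \max\Big(n-2,\ |I|+\frac{2\,(n-|I|)}{p}\Big).
\end{equation}
Since $p\ge2$, this condition holds when $R\ge n$. In particular it holds when all $r_i$ equal $1$, which is the case of Theorem~\ref{ThmA}. It also holds when $|I|=1$, $R=n-2$, $n\ge4$ and $p\ge6$, since $1+(n-1)/3\le n-2$ for $n\ge 4$.

By Theorem~\ref{Thm:Plemelj}, we may assume that no $A_i$ is diagonalisable. For $i\notin I$, take the lattice $\Lambda_i=\Lambda_i^0$. Its exponents have real part in $[0,1)$, so $w(x(\Lambda_i))\le2/p$ by Lemma~\ref{Lem:WidthBasic}(2). For $i\in I$, take a lattice $\Lambda_i$ with cyclic residue and $w(x(\Lambda_i))\le1$, as in Lemma~\ref{Lem:CyclicResidue}(1). Let $E$ be the resulting logarithmic extension.

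The set $I$ is not empty, and $\deg E$ is minus the sum of all the exponents. Applying Lemma~\ref{Lem:CyclicResidue}(2) at one point of $I$, we can thus arrange that $\deg E\equiv Rp(p-1)/2\pmod p$. Proposition~\ref{Prop:WidthBound} and \eqref{Eq:Condition} give $w(E)\le R$. We conclude by Proposition~\ref{Prop:Trivialise}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
(1) A system realising $\chi$ gives lattices of Poincar\'e ranks at most $r_i$ whose associated bundle is trivial, and hence has width zero. Enlarge these lattices as in Lemma~\ref{Lem:Saturation}. By Lemma~\ref{Lem:Modification}, the resulting logarithmic extension has width at most $\sum_ir_i$.

(2) Let $E$ be a logarithmic extension of width $w(\chi)$, and put $R=\lceil w(\chi)\rceil+2$. Write its lattice at $a_1$ as in Lemma~\ref{Lem:LogLattices}. Replace each $\lambda_j$ by $\lambda_j+(j-1)+\varepsilon_j$, where $\varepsilon=(0,\dots,0,1,\dots,1)$. This gives a logarithmic extension $E'\subset E$. We choose the number of ones in $\varepsilon$ so that $\deg E'\equiv Rp(p-1)/2\pmod p$.

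The new integers are strictly increasing, so the exponents of $E'$ at $a_1$ have distinct real parts. The residue of $E'$ at $a_1$ is therefore cyclic. Lemmas~\ref{Lem:WidthBasic} and~\ref{Lem:Modification} give
\[w(E')\le w(\chi)+1+\frac2p\le R .\]
It remains to apply Proposition~\ref{Prop:Trivialise} with $r_1=R$ and $r_2=\dots=r_n=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmD}]
Write $p=2\ell+2$, and take the representation of Proposition~\ref{Prop:Example}. Since $2\ell+1=p-1>n-2$, we have
\[w(\chi)\ge\frac{n-2}{2}-\frac{n-2}{2(2\ell+1)}>\frac{n-3}{2}.\]
By Theorem~\ref{ThmC}(1), the integer $r_1+\dots+r_n$ exceeds $(n-3)/2$. It is therefore at least $(n-2)/2$.
\end{proof}

\begin{remark}\label{Rem:Gap}
Let $f(n)$ be the least Poincar\'e rank that suffices at Plemelj's exceptional point, for all sets $\Sigma$ of $n$ points and all representations. Theorems~\ref{ThmB} and~\ref{ThmD} give
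\[\frac{n-2}{2}\le f(n)\le n .\]
The exact value remains open. By Theorem~\ref{ThmC}, it differs by at most $2$ from the largest value of $\lceil w(\chi)\rceil$, so that its growth rate depends only on the splitting types of logarithmic extensions.
\end{remark}

\end{document}
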